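\documentclass{amsart}
\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{conj}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{ex}[equation]{Example}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}
\newtheorem{setup}[equation]{Setup}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Proj}{Proj}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Db}{\mathrm{D}^{\mathrm{b}}}
\newcommand{\Dsg}{\mathrm{D}^{\mathrm{sing}}_{\mathrm{gr}}}
\newcommand{\ce}{\coloneqq}
\newcommand{\into}{\hookrightarrow}
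\newcommand{\eps}{\varepsilon}

\title{Ranks of matrix factorizations via Beilinson complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brown and Walker showed that the graded Buchweitz-Greuel-Schreyer Conjecture implies a lower bound for sheaf cohomology on non-Fano hypersurfaces, and that the two statements are equivalent for Calabi-Yau hypersurfaces. We give a short, elementary proof that uses neither Orlov's Theorem nor Auslander duality. It applies to arbitrary hypersurfaces in these degrees, over any field.
\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field and $f \in S \ce k[x_0, \dots, x_n]$ a nonzero form of degree $d$, where $n, d \ge 1$. A \emph{graded matrix factorization} $F = (F^0, F^1, s_0, s_1)$ of $f$ consists of graded free $S$-modules $F^0, F^1$ of finite rank and degree $0$ maps $s_0 \colon F^0 \to F^1$ and $s_1 \colon F^1 \to F^0(d)$ whose composite, in either order, is multiplication by $f$. It is \emph{trivial} if it is isomorphic to a direct sum of twists of $(S, S, 1, f)$ and $(S(-d), S, f, 1)$. Put $e \ce \lfloor n/2 \rfloor$, and let $\iota \colon X \into \PP^n$ be the hypersurface defined by $f$. A conjecture of Buchweitz-Greuel-Schreyer has the following weak, graded form.

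\begin{conj}[cf. \cite{BGS} Conjecture A]
\label{BGSconj}
If $k$ is algebraically closed and $X$ is smooth and irreducible, then $\rank(F^0) \ge 2^e$ for every nontrivial graded matrix factorization $F$ of $f$.
\end{conj}

Brown-Walker proposed a counterpart for the bounded derived category $\Db(X)$ of coherent sheaves. Write $h^j(-)$ for the dimension of the $j$th hypercohomology group of a complex on $\PP^n$, and $\Omega^r$ for the bundle of $r$-forms on $\PP^n$. They attach to $\cC \in \Db(X)$ the number
\begin{equation}
\label{eqn:rho}
\rho(\cC) \ce \sum_{r=0}^n \sum_{j \in \Z} h^j\big(\iota_*\cC \otimes \Omega^r(r)\big).
\end{equation}

\begin{conj}[\cite{BW} Conjecture 1.3]
\label{BWconj}
If $k$ is algebraically closed, $X$ is smooth and irreducible, and $d \ge n+1$, then $\rho(\cC) \ge 2^{e+1}$ for every nonzero $\cC \in \Db(X)$.
\end{conj}

The purpose of this note is to give a simpler proof of their main result, which compares the two conjectures.

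\begin{thm}[cf. \cite{BW} Theorem 1.4]
\label{introthm}
Let $k$ be any field and $f \in S$ any nonzero form of degree $d \ge n+1$.
\begin{enumerate}
\item If $\rank(F^0) \ge 2^e$ for every nontrivial graded matrix factorization $F$ of $f$, then $\rho(\cC) \ge 2^{e+1}$ for every nonzero $\cC \in \Db(X)$.
\item If $d = n+1$, then the converse also holds.
\end{enumerate}
\end{thm}

In \cite{BW}, the theorem is proved for $k$ algebraically closed and $X$ smooth and irreducible. That proof, the only earlier one we know of, passes to the singularity category by the equivalences of Eisenbud and Buchweitz \cite{Eis80, Buc}. It then combines Orlov's Theorem \cite{Orl}, an adjunction between Orlov's functors, graded Auslander duality, and a computation of the images of the twists of the residue field. Pavlov \cite{Pav} had previously used Orlov's Theorem to express Betti numbers in terms of sheaf cohomology.

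The proof below uses none of these results. The number $\rho(\cC)$ is the rank of a minimal complex of free $S$-modules with generators in degrees $0, \dots, n$, the Beilinson complex of $\iota_*\cC$. Adding homotopies for $f$ to its differential gives a matrix factorization of the same rank, and when $d > n$ the new entries have positive degree. Conversely, the generators of degrees $0, \dots, d-1$ of a periodically extended matrix factorization form a complex, and a single short exact sequence shows that this complex comes from $X$. Theorem~\ref{translation} records the outcome.

The constructions we use have precedents. Proposition~\ref{beilinson} is a form of Beilinson's Theorem \cite{Bei}; see also \cite[Theorem 8.1]{EFS}. Proposition~\ref{homotopies} is the higher homotopy construction of Shamash \cite{Sha} and Eisenbud \cite[Section 7]{Eis80}, applied to a complex rather than a module; see \cite[Section 8]{BCLP} for complexes and \cite[Section 6]{BuW} for the resulting matrix factorizations. Truncation by the degrees of generators is taken from \cite{Orl}, and our converse construction is close to the reversal of Shamash's construction in \cite[Section 4]{EP}. The idea of moving between sheaves and matrix factorizations through a window of degrees is the grade restriction rule of Herbst-Hori-Page \cite[Section 10]{HHP}. Segal \cite{Seg} and Shipman \cite{Shi} developed it into a proof of Orlov's equivalence, and it is used with a recursive construction of homotopies in \cite[Section 4.3.4]{EHKR}. What we add is the observation that Theorem~\ref{introthm} needs these constructions only on objects, where they can be verified directly. We include all of the verifications.

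\subsection*{Conventions}
Differentials raise cohomological degree, and twists are given by $M(j)_l = M_{j+l}$. Displayed maps of graded modules are $S$-linear of internal degree $0$. The \emph{generators} of a graded free module are the elements of a homogeneous basis, and their \emph{degrees} are internal degrees. The \emph{rank} of a complex of free modules is the sum of the ranks of its terms.

\begin{setup}
From now on, $k$ is an arbitrary field, $n \ge 1$, and $f \in S$ is an arbitrary nonzero form of degree $d \ge 1$. We put $\fm \ce (x_0, \dots, x_n) \subseteq S$, $R \ce S/(f)$, and $X \ce \Proj(R)$.
\end{setup}

\section{Background}

\subsection{Graded matrix factorizations}
\label{gradedmf}

We extend a graded matrix factorization $F$ periodically to a sequence
$$
\cdots \xrightarrow{s} F^{-1} \xrightarrow{s} F^0 \xrightarrow{s} F^1 \xrightarrow{s} F^2 \xrightarrow{s} \cdots, \qquad F^{m+2} = F^m(d), \qquad s^2 = f.
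$$
As $f \ne 0$, the map $s$ is injective, and so all the $F^m$ have the same rank.

Call $F$ \emph{reduced} if $s(F) \subseteq \fm F$. A nonzero reduced factorization is nontrivial. Conversely, a nontrivial factorization has a nonzero reduced summand. Indeed, if one of the matrices $s_0, s_1$ has a unit entry, then homogeneous row and column operations bring it to the form $1 \oplus \alpha$. The other matrix is $f$ times its inverse over the fraction field, so it takes the form $f \oplus \beta$. This splits off a trivial summand, and we repeat until what remains is reduced.

\subsection{Beilinson's Theorem}
\label{sec:beilinson}

For a bounded complex $\cE$ of coherent sheaves on $\PP^n$, let $\check{C}(\cE)$ be its total \v{C}ech complex for the standard affine cover, and set
$$
M(\cE) \ce \bigoplus_{j \ge 0} \check{C}(\cE(j)).
$$
This is a bounded complex of graded $S$-modules. If $\cE = \iota_*\cC$, then $f$ annihilates each of its terms.

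By Serre's theorems \cite{Ser}, for a coherent sheaf $\cG$, each module $\bigoplus_{j \ge 0} H^p(\cG(j))$ is finitely generated, and $\cG(j)$ is globally generated with no higher cohomology for $j \gg 0$. The hypercohomology spectral sequence therefore shows that $M(\cE)$ has finitely generated cohomology, which is nonzero if $\cE \ne 0$ in $\Db(\PP^n)$.

A complex $B$ of graded free $S$-modules is \emph{minimal} if $\partial(B) \subseteq \fm B$. Like any bounded complex of graded $S$-modules with finitely generated cohomology, $M(\cE)$ has a \emph{minimal free resolution}: a quasi-isomorphism $B \to M(\cE)$ from a bounded above, minimal complex of finitely generated graded free modules (see \cite[Section 4.4]{Rob}). We call $B$ a \emph{Beilinson complex} of $\cE$.

\begin{prop}
\label{beilinson}
\leavevmode
\begin{enumerate}
\item If $B$ is a Beilinson complex of $\cE$, then
$$
B^m \cong \bigoplus_{r=0}^n S(-r)^{h^{m+r}(\cE \otimes \Omega^r(r))}.
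$$
In particular, $B$ is bounded, and $\rank(B) = \rho(\cC)$ whenever $\cE \cong \iota_*\cC$ in $\Db(\PP^n)$.
\item A minimal complex $B$ of finite rank whose generators have degrees in $[0,n]$ is a Beilinson complex of its sheafification $\widetilde{B}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $K$ be the Koszul resolution of $k$, with $K^{-p} = \bigwedge^p S_1 \otimes_k S(-p)$. By minimality, the number of generators of $B^m$ of degree $r$ is the dimension of
$$
H^m(B \otimes_S k)_r \cong H^m(B \otimes_S K)_r \cong H^m(M(\cE) \otimes_S K)_r.
$$
This is zero for $r < 0$. For $r \ge 0$, the degree $r$ part of $M(\cE) \otimes_S K$ is $\check{C}(\cE \otimes \mathcal{K}_r)$, where
$$
\mathcal{K}_r \ce \Big[\, \textstyle\bigwedge^r S_1 \otimes \OO \to \bigwedge^{r-1} S_1 \otimes \OO(1) \to \cdots \to \OO(r) \,\Big]
$$
lies in cohomological degrees $-r, \dots, 0$. This is a truncation of the exact complex $\widetilde{K}(r)$, and its only cohomology is the kernel at the left end, which is $\Omega^r(r)$ \cite[Section 17.5]{Eis95}. The dimension in question is thus $h^{m+r}(\cE \otimes \Omega^r(r))$, and it vanishes for $r > n$.

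(2) For $l \ge -n$, we have $H^0(\OO(l)) = S_l$ and $H^{>0}(\OO(l)) = 0$. Hence the natural map $S(-r) \to M(\OO(-r))$ is a quasi-isomorphism for $0 \le r \le n$. Since $B$ is bounded, so is $B \to M(\widetilde{B})$.
\end{proof}

\section{Proof of Theorem~\ref{introthm}}

We begin with the homotopies. The usual induction for a resolution of a module works for a resolution of a complex if one runs it on the mapping cone.

\begin{prop}
\label{homotopies}
Let $M$ be a bounded complex of graded $R$-modules, $B$ a bounded complex of graded free $S$-modules, and $\eps \colon B \to M$ a quasi-isomorphism. There are maps $\sigma_j \colon B^m \to B^{m+1-2j}(jd)$, for $j \ge 0$ and $m \in \Z$, such that $\sigma_0 = \partial_B$ and $(\sum_j \sigma_j)^2 = f$.
\end{prop}

\begin{proof}
Let $W$ be the complex with $W^m = B^m \oplus M^{m-1}$ and $\partial(b,x) = (\partial_B b, \eps b - \partial_M x)$. It is bounded and exact, and it contains $M[-1]$ as a subcomplex with quotient $B$. It suffices to construct maps $\sigma_j$ as in the statement on $W$, with $\sigma_0 = \partial$ and $\sigma_j(M) = 0$ for $j \ge 1$, since these descend to $B$.

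Let $j \ge 1$, suppose $\sigma_0, \dots, \sigma_{j-1}$ have been chosen, and let $s$ be their sum. Sorting terms by cohomological degree, write
$$
s^2 - f = \sum_{l \ge 0} u_l, \qquad u_l \colon W^m \to W^{m+2-2l}(ld).
$$
Assume inductively that $u_l = 0$ for $l < j$; for $j = 1$ this says $\partial^2 = 0$. Since $s$ commutes with $s^2 - f$, comparing terms of cohomological degree $3 - 2j$ gives $\partial u_j = u_j \partial$. On $M$ we have $s = \partial$ and $f = 0$, so $u_j(M) = 0$. Thus $u_j$ induces a chain map $B \to W[2-2j](jd)$. A chain map from a bounded complex of free modules to an exact complex is null-homotopic. So there are maps $\sigma_j \colon W^m \to W^{m+1-2j}(jd)$ with
$$
\sigma_j(M) = 0 \quad \text{and} \quad \partial \sigma_j + \sigma_j \partial = -u_j.
$$
Replacing $s$ by $s + \sigma_j$ adds $s\sigma_j + \sigma_j s + \sigma_j^2$ to $s^2$. This cancels $u_j$ and otherwise changes only the $u_l$ with $l > j$. As $W$ is bounded, we reach $s^2 = f$ after finitely many steps.
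\end{proof}

\begin{thm}
\label{translation}
\leavevmode
\begin{enumerate}
\item Suppose $d \ge n+1$. For each nonzero $\cC \in \Db(X)$, there is a nonzero reduced graded matrix factorization $F$ of $f$ with $2\rank(F^0) = \rho(\cC)$.
\item Suppose $d \le n+1$. For each nonzero reduced graded matrix factorization $F$ of $f$, there is a nonzero $\cC \in \Db(X)$ with $\rho(\cC) = 2\rank(F^0)$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) Let $B$ be a Beilinson complex of $\iota_*\cC$. It is nonzero because $\cC$ is. Apply Proposition~\ref{homotopies} to $B \to M(\iota_*\cC)$, and set
\begin{equation}
\label{eqn:fold}
F^m \ce \bigoplus_{q \in \Z} B^{m-2q}(qd), \qquad s \ce \sum_{j \ge 0} \sigma_j \colon F^m \to F^{m+1}.
\end{equation}
Then $F^{m+2} = F^m(d)$ and $s^2 = f$, so $F$ is a nonzero graded matrix factorization. By Proposition~\ref{beilinson}(1),
$$
2\rank(F^0) = \rank(F^0) + \rank(F^1) = \rank(B) = \rho(\cC).
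$$
The entries of $\sigma_0$ lie in $\fm$ because $B$ is minimal. For $j \ge 1$, an entry of $\sigma_j$ is a map $S(-r) \to S(jd - r')$ with $0 \le r, r' \le n$, that is, a form of degree $jd + r - r' \ge d - n > 0$. So $F$ is reduced.

(2) Let $N^m \subseteq P^m \subseteq F^m$ be the submodules generated by the elements of degree $< 0$ and of degree $< d$, respectively. They are the free summands spanned by the generators of those degrees. The map $s$ preserves internal degree, so it preserves $N$ and $P$. From $F^{m+2} = F^m(d)$ we get $N^{m+2} = P^m(d)$, and hence $s^2P = fN$. Putting $B \ce P/N$, we obtain a short exact sequence of complexes, with differentials induced by $s$:
\begin{equation}
\label{eqn:ses}
0 \to N/fN \to P/s^2P \to B \to 0.
\end{equation}

The complex $B$ is free on the generators of the $F^m$ of degrees in $[0, d-1] \subseteq [0,n]$, and it is minimal because $F$ is reduced. A generator of $F^m$ of degree $r$ has degree $r - qd$ in $F^{m+2q}$, which lies in $[0,d-1]$ for exactly one $q$. So each generator of $F^0$ or $F^1$ contributes exactly one generator to $B$, and $\rank(B) = 2\rank(F^0)$.

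The middle complex in \eqref{eqn:ses} is exact: if $x, y \in P$ and $sx = s^2y$, then $x = sy$, as $s$ is injective. Therefore $B \cong (N/fN)[1]$ in the derived category of graded $S$-modules. In particular, $(N/fN)[1]$ is a complex of finitely generated graded $R$-modules with bounded cohomology. Its sheafification defines an object $\cC \in \Db(X)$ with $\iota_*\cC \cong \widetilde{B}$. The two parts of Proposition~\ref{beilinson} now give $\rho(\cC) = \rank(B) = 2\rank(F^0)$. This number is positive, so $\cC \ne 0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{introthm}]
(1) Given $\cC \ne 0$, the factorization $F$ from Theorem~\ref{translation}(1) is nontrivial, so $\rho(\cC) = 2\rank(F^0) \ge 2^{e+1}$.

(2) A nontrivial factorization $F$ has a nonzero reduced summand $G$, by Section~\ref{gradedmf}. Applying Theorem~\ref{translation}(2) to $G$ gives $\cC \ne 0$ with $2\rank(F^0) \ge 2\rank(G^0) = \rho(\cC) \ge 2^{e+1}$.
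\end{proof}

\section{Comparison with Orlov's functor, and examples}

Nothing in this section is needed for Theorem~\ref{introthm}. We first show that the construction also recovers the finer result \cite[Theorem 3.3]{BW}. Let $\Dsg(R)$ be the bounded derived category of finitely generated graded $R$-modules modulo perfect complexes. Orlov's functor $\Psi \colon \Db(X) \to \Dsg(R)$, denoted $\Psi_a$ in \cite{BW}, sends $\cC$ to the class of $M(\iota_*\cC)$.

\begin{prop}
\label{orlov}
Suppose $d \ge n+1$, and let $F$ be the factorization \eqref{eqn:fold} attached to $\cC \in \Db(X)$.
\begin{enumerate}
\item For $m, q \in \Z$ and $0 \le r < d$, the module $F^m$ has $h^{m+r-2q}(\iota_*\cC \otimes \Omega^r(r))$ generators of degree $r - qd$.
\item There is an isomorphism $\Psi(\cC) \cong \coker(F^{-1} \to F^0)$ in $\Dsg(R)$.
\end{enumerate}
\end{prop}

\begin{proof}
Part (1) follows from \eqref{eqn:fold} and Proposition~\ref{beilinson}(1). For (2), put $M \ce M(\iota_*\cC)$, and define $N \subseteq P \subseteq F$ as in the proof of Theorem~\ref{translation}(2). They consist of the summands in \eqref{eqn:fold} with $q \ge 1$ and $q \ge 0$, so $P/N$ is the original complex $B$. Neither \eqref{eqn:ses} nor the exactness of its middle term required $d \le n+1$. The complex $T \ce F/s^2F = F \otimes_S R$ is exact for the same reason, and \eqref{eqn:ses} maps to the sequence
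$$
0 \to N/fN \to T \to G \to 0, \qquad G \ce (F/N) \otimes_S R,
$$
by the identity on the left. Hence $B \to G$ is a quasi-isomorphism.

The endomorphism of $W$ built in Proposition~\ref{homotopies} has the form $(b,x) \mapsto (sb, \pi b - \partial_M x)$, where $\pi$ is a sum of maps $\pi_j \colon B^{m+2j}(-jd) \to M^m$ for $j \ge 0$, and $\pi_0 = \eps$. Its square is $f$, so $\pi s = \partial_M \pi$. Thus the $\pi_j$ define a chain map $G \to M$ whose composite with $B \to G$ is $\eps$. It follows that $G$ is an $R$-free resolution of $M$. In all sufficiently negative cohomological degrees, $G$ agrees with the $R$-free resolution $T^{\le 0}$ of $\coker(F^{-1} \to F^0)$. Both complexes surject onto this common tail with perfect kernel, which proves (2).
\end{proof}

\begin{rem}
\label{rem:index}
A reduced factorization is determined up to isomorphism by its cokernel in $\Dsg(R)$ \cite{Eis80, Buc}. So the modules called $F^0, F^1$ in \cite[Theorem 3.3]{BW} are our $F^{-1}, F^0$, and Proposition~\ref{orlov} gives that theorem without its smoothness hypothesis. One index differs: in part (1) of that theorem, in the arXiv version, the term $-i+1$ in the cohomological degree should be $i-1$, as the next example confirms. This has no effect on total ranks.
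\end{rem}

\begin{ex}
Suppose $d \ge n+1$, and let $\cC$ be the structure sheaf of a $k$-rational point of $X$. Then $B$ is the Koszul complex on $n$ linear forms defining the point, and $F$ is a Koszul factorization with $2\rank(F^0) = 2^n$. The module $F^{-1}$ has $n$ generators of degree $1$. This number is $h^0(\iota_*\cC \otimes \Omega^1(1))$, whereas $h^2(\iota_*\cC \otimes \Omega^1(1)) = 0$.
\end{ex}

Our last example shows where the construction fails for Fano hypersurfaces; compare \cite[Remark 4.6]{BW}.

\begin{ex}
Suppose $d \le n$. By Proposition~\ref{beilinson}(2), $B = [S(-d) \xrightarrow{f} S]$ is a Beilinson complex of $\iota_*\OO_X$, so $\rho(\OO_X) = 2$. Here $\sigma_1 = 1$, and the factorization \eqref{eqn:fold} is trivial.
\end{ex}

\end{document}
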